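\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}[1]{\lVert #1\rVert}
\newcommand{\nd}{\bar d}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\out}{out}

\title{Few edges with many triangles at every vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi and Zhao asked how few edges a graph on $n$ vertices can have if every vertex lies in at least $\binom t2$ triangles. This is the minimum degree version of the Kruskal--Katona problem for triple systems, and they solved it asymptotically for $n\le 2t+2$. We solve it, up to an additive $O(\min\{n,t^{3/2}\})$, for all $n\ge Ct$, where $C$ is an absolute constant. We find the exact minimum whenever the remainder of $n$ modulo $t+1$ is at least $2(t+1)/3$ and, for large $t$ and sufficiently large $n$, whenever this remainder is a multiple of $3$. We also show that the threshold on $n$ beyond which some extremal graph has a component $K_{t+1}$ is $2t^2/9+O(t)$.
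\end{abstract}

\section{Introduction}

The Kruskal--Katona Theorem \cite{Ka,Kr} determines how many edges are needed to support a given number of triangles. Its extremal graphs concentrate the edges on as few vertices as possible, so a condition imposed at each vertex changes the problem. The effect of a bound on the maximum degree is well understood. Chase \cite{Ch} determined the largest number of triangles for a given number of vertices; see also Chao and Dong \cite{CD}. Kirsch and Radcliffe \cite{KR} determined the largest number of cliques for a given number of edges, and Chakraborti and Chen \cite{CC} did so for cliques of each size. In all these results one should take as many disjoint complete graphs as possible and put the remainder in one further component.

This paper concerns a lower bound at each vertex. For integers $n>t\ge2$, let $\cG(n,t)$ be the set of $n$-vertex graphs in which every vertex lies in at least $\binom t2$ triangles. F\"uredi and Zhao \cite{FZ} posed the problem of determining
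\[
 f(n,t)=\min\{e(G):G\in\cG(n,t)\}.
\]
Equivalently, $f(n,t)$ is the least size of the shadow of a triple system on $n$ points with minimum degree at least $\binom t2$. They solved the densest cases and left $d<1/4$ open.

\begin{theorem}[\cite{FZ}]\label{thm:FZ}
For fixed $1/4\le d<1$, the least size of the shadow of a triple system on $n$ points with minimum degree at least $d\binom n2$ is
\[
 \left(\min\Big\{4\sqrt d-2d-1,\ \frac12+\sqrt{\frac{4d-1}{12}}\Big\}+o(1)\right)\binom n2 .
\]
\end{theorem}

For larger $n$ the known results are structural. F\"uredi and Zhao showed that an extremal graph has a component $K_{t+1}$ once $n$ exceeds a cubic function of $t$. Recently Liu, Lu, and Zhang \cite{LLZ1} lowered this threshold to $O(t^2)$, for every extremal graph; they treat higher uniformities in \cite{LLZ2}. Chakraborti and Loh \cite{CL} solved the more restrictive problem in which every vertex must lie in a copy of $K_{t+1}$.

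\subsection{Main Result}

Throughout the paper we write
\[
 s=t+1,\qquad n=as+b\ \text{ with }0\le b<s,\qquad \theta=b/s .
\]
Graphs in $\cG(n,t)$ have minimum degree at least $t$, so we measure them by their \emph{excess} $2e(G)-nt$. The least possible excess is $E(n,t)=2f(n,t)-nt$.

There are two competing ways to accommodate the $b$ spare vertices. The first is to let two cliques overlap. Let $H(n,t)$ consist of two copies of $K_s$ sharing $s-b$ vertices, together with $a-1$ disjoint copies of $K_s$. Its excess is $b(s-b)$.

The second is to spread the spare vertices over many components. In the complement of the cycle $C_{s+3}$ every vertex lies in exactly $\binom t2$ triangles, so this graph absorbs three spare vertices at a cost of $s+3$. More generally, the complement of a suitable regular bipartite graph absorbs $ys$ spare vertices at a cost of about $s^2F(y)$, where
\[
 F(y)=(1+y)\varphi(y),\qquad \varphi(y)=\frac{y-1}2+\sqrt{\frac{4-(1+y)^2}{12}} .
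\]
For $a=1$ these are the constructions behind Theorem~\ref{thm:FZ}. Since $F(y)=y/3+2y^2/9+O(y^3)$ is convex near $0$, it pays to use many components. This contrasts with the maximum degree problems above.

\begin{main}
There is an absolute constant $C$ such that the following hold for all $n>t\ge2$.
\begin{enumerate}
\item $E(n,t)\ge\min\{bs/3,\ b(s-b)\}$. Thus $H(n,t)$ is extremal if $b\ge2s/3$. It is the only extremal graph if $b>2s/3$.
\item If $n\ge Ct$, then
\[
 0\le E(n,t)-\min\{as^2F(\theta/a),\ b(s-b)\}\le C\min\{n,t^{3/2}\}.
\]
\item If $t\ge C$ and $n\ge 2s^2/9+s$, then
\[
 \min\{\tfrac b3(s+3),\ b(s-b)\}\le E(n,t)\le\min\{\lceil\tfrac b3\rceil(s+3),\ b(s-b)\}.
\]
\item Let $t\ge C$. For every $n\ge 2t^2/9+Ct$ some extremal graph has a component $K_{t+1}$. For some $n\ge 2t^2/9-Ct$ no extremal graph has one.
\end{enumerate}
\end{main}

Part 4 shows in particular that the quadratic order of the threshold in \cite{LLZ1} cannot be improved. Parts 1 and 2 give the following counterpart of Theorem~\ref{thm:FZ}, on taking $t=(\sqrt d+o(1))n$.

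\begin{cor}\label{cor:shadow}
There is $d_0>0$ with the following property. Fix $0<d<1/4$ and let $a=\lfloor d^{-1/2}\rfloor$. If $d\le d_0$ or $d^{-1/2}-a\ge2/3$, then the least size of the shadow of a triple system on $n$ points with minimum degree at least $d\binom n2$ is
\[
 \left(\min\Big\{(a+1)d-\big((a+1)\sqrt d-1\big)^2,\ \frac1{2a}+\sqrt{\frac{4d-a^{-2}}{12}}\Big\}+o(1)\right)\binom n2 .
\]
\end{cor}

This leaves finitely many intervals of values of $d$ unsettled. On them our upper and lower bounds differ by less than $3\%$; see Section~\ref{sec:open}.

The proof borrows terminology from, and in outline resembles, that of Kirsch and Radcliffe \cite{KR}, who built on work of Cutler and Radcliffe \cite{CR}. They describe a graph through nearly complete closed neighborhoods, recording the red pairs missing inside and the blue edges leaving. They then apply local moves, and finish by averaging modified weights. We too work with such neighborhoods, but with no maximum degree to single them out we have to choose them. Most of our local moves therefore alter this choice rather than the graph. Comparing the edges in a neighborhood with the degrees of its vertices is also the starting point of \cite{FZ}.

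Section~\ref{sec:clusters} introduces clusters, and Section~\ref{sec:moves} gives the local moves. Section~\ref{sec:avg} contains the averaging arguments. We prove the Main Theorem in Section~\ref{sec:proof} and discuss open problems in Section~\ref{sec:open}.

\section{Clusters}\label{sec:clusters}

Fix $G\in\cG(n,t)$ with vertex set $V$. We give each vertex mass $1/s$ and each ordered pair of vertices mass $1/s^2$. For $A\subseteq V$ we write
\[
 \ms A=\frac{|A|}s,\qquad \int_A g=\frac1s\sum_{v\in A}g(v),\qquad
 d_A(v)=\ms{N[v]\cap A},\qquad \nd_A(v)=\ms A-d_A(v),
\]
where $N[v]$ is the closed neighborhood. Note that $\int_Ad_B=\int_Bd_A$. Put
\[
 d(v)=d_V(v),\qquad x(v)=d(v)-1,\qquad X=\int_Vx .
\]
Then $x(v)$ is a nonnegative multiple of $1/s$, and the excess of $G$ is $s^2X$.

A pair of distinct nonadjacent vertices is \emph{red}. The red pairs in $A\times B$ have mass $\rho(A,B)=\int_A\nd_B$, and we write $\rho(A)=\rho(A,A)$. A vertex $v$ of degree $t+i$ lies in at least $\binom t2$ triangles precisely when its neighborhood misses at most $ti+\binom i2$ edges. In our units this says
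\begin{equation}\label{eq:red}
 \rho(N[v])\le M(x(v)),\qquad\text{where } M(x)=2x+x^2-3x/s .
\end{equation}
In particular the non-red ordered pairs in $N[v]$ have mass at least $1$.

\begin{definition}
A \emph{frame} is a possibly empty sequence of vertices $v_1,\dots,v_k$, called \emph{centers}. Its \emph{clusters} are the sets $N_j=N[v_j]$. Let $m(y)$ be the number of clusters containing $y$, and set
\[
 U=\{y:m(y)=0\},\quad Z=\{y:m(y)\ge2\},\quad A_j=N_j\setminus Z,\quad P_j=N_j\cap Z .
\]
We write $u=\ms U$, $x_j=x(v_j)$, $M_j=M(x_j)$, $p_j=\ms{P_j}$, and
\[
 \sigma_j=\int_{P_j}\Big(1-\frac1m\Big),\qquad \sigma=\sum_j\sigma_j,\qquad L_j=2\rho(A_j,P_j)+\rho(P_j).
\]
\end{definition}

Thus $\sigma=\int_Z(m-1)$ is the total overlap of the clusters, and $L_j$ is the mass of the red pairs in $N_j$ that meet $Z$. From the definitions and \eqref{eq:red},
\begin{equation}\label{eq:basic}
 a+\theta=k+\sum_jx_j-\sigma+u,\qquad p_j\le\min\{2\sigma_j,\sigma\},\qquad \rho(A_j)+L_j\le M_j .
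\end{equation}

Our first lemma shows that shared vertices carry a large excess.

\begin{lemma}\label{lem:shared}
For every frame,
\[
 \int_Z(x-d_U)\ge\sum_j\big(p_jx_j+\sigma_j(1-p_j)-L_j/2\big).
\]
\end{lemma}

\begin{proof}
We claim that
\[
 \int_Zd_Z\ge\sum_j\big((p_j-\sigma_j)p_j-\rho(P_j)/2\big).
\]
Indeed, let $(y,y')\in Z\times Z$ lie in $h$ of the sets $P_j\times P_j$. If the pair is not red, it is counted once on the left and $h/m(y)\le1$ times on the right. If it is red, its coefficient on the right is $h/m(y)-h/2\le0$.

Now $x-d_U=d_Z+\sum_jd_{A_j}-1$. The lemma follows from the claim and the identities
\[
 \ms Z=\sum_j(p_j-\sigma_j),\qquad \int_{P_j}d_{A_j}=p_j(1+x_j-p_j)-\rho(A_j,P_j).\qedhere
\]
\end{proof}

We call $G$ \emph{clique-covered} if $V$ is a union of $a+1$ cliques of size $s$, not necessarily distinct. The next lemma is a case of the result of Chakraborti and Loh \cite{CL}. We include its short proof.

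\begin{lemma}\label{lem:covered}
If $G$ is clique-covered then $X\ge\theta(1-\theta)$, with equality only if $G\cong H(n,t)$.
\end{lemma}

\begin{proof}
Let $m(y)$ count the given cliques containing $y$, and let $h(y,y')$ count those containing both $y$ and $y'$. Then $\int_V(m-1)=1-\theta$. The indicator that $(y,y')$ is not red is at least $h(y,y')-(m(y)-1)(m(y')-1)$. Summing over ordered pairs gives $a+\theta+X\ge a+1-(1-\theta)^2$, which is the stated bound.

Suppose that equality holds. Taking $y=y'$ shows that $m\le2$. Then any two vertices with $m=2$ have $h=2$, so they all lie in the same two cliques. Finally, every edge lies in one of the given cliques. Hence $G\cong H(n,t)$.
\end{proof}

\section{Local Moves}\label{sec:moves}

\subsection{Moving a center}

We want clusters that cover a lot of the graph and whose centers have low degree.

\begin{definition}
The \emph{value} of a frame is $\ms{\bigcup_jN_j}-4\sum_jx_j$. Let $\Psi_K$ be the largest value of a frame with at most $K$ centers. A frame with at most $K$ centers and value $\Psi_K$ is \emph{$K$-optimal}, or just \emph{optimal}. For a frame and a vertex $z$ we set
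\[
 \zeta_j=1-p_j-3x_j,\qquad c_j(z)=d(z)-d_{A_j}(z)-d_U(z),\qquad g_j(z)=x(z)-x_j+\frac{c_j(z)-p_j}3 .
\]
\end{definition}

Removing, replacing, or adding a center gives the following inequalities.

\begin{lemma}\label{lem:moves}
In a $K$-optimal frame, for every $j$ and every vertex $z$,
\begin{enumerate}
\item $\zeta_j\ge\Psi_K-\Psi_{K-1}\ge0$, and in particular $p_j\le1$;
\item $d_{A_j}(z)+d_U(z)-4x(z)\le\zeta_j$, or equivalently $g_j(z)\ge0$;
\item $d_U(z)-4x(z)\le\Psi_{K+1}-\Psi_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing $v_j$ lowers the value by $\ms{A_j}-4x_j=\zeta_j$ and leaves $A_j\cup U$ uncovered. Putting $z$ in its place then raises the value by $d_{A_j}(z)+d_U(z)-4x(z)=\zeta_j-3g_j(z)$. Adding $z$ to the original frame raises the value by $d_U(z)-4x(z)$.
\end{proof}

\subsection{Detaching a clique}

Our last move changes the graph. Like folding in \cite{KR}, it produces a complete component; a graph transformation is also used for this purpose in \cite{LLZ1}. An edge is \emph{blue} for a set if it has exactly one end in that set.

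\begin{lemma}\label{lem:detach}
Suppose that $G$ has disjoint cliques $K$ and $K'$ of size $s$, each with at most $s/2$ blue edges. Then some $G'\in\cG(n,t)$ with $e(G')\le e(G)$ has a component $K_s$.
\end{lemma}

\begin{proof}
Choose an injection $\iota$ from the vertices of $K$ that have a neighbor outside $K$ to the vertices of $K'$ that have no neighbor outside $K'$. Delete all edges between $K$ and $K'$. Replace each edge $zw$ with $z\in K$ and $w\notin K\cup K'$ by $\iota(z)w$. Now $K$ is a component, and $K'$ is still a clique. For $w\notin K\cup K'$, applying $\iota$ to the vertices in $K$ maps the old triangles at $w$ injectively to triangles at $w$ in the new graph.
\end{proof}

\section{Averaging}\label{sec:avg}

We give each vertex $v$ the weight $x(v)$, and then move weight from the clusters to $U$ along the edges joining them.

\subsection{Two averaging inequalities}

\begin{lemma}\label{lem:avg1}
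If a frame is optimal and $d_U(w)-4x(w)\le\zeta$ for all $w\in U$, then
\[
 X\ge\sum_j\sigma_j(1-p_j)+\frac{(1-\zeta)u}4 .
\]
\end{lemma}

\begin{proof}
We have
\[
 X=\int_{V\setminus U}\Big(x-\frac{d_U}4\Big)+\int_U\Big(x+\frac{d-d_U}4\Big).
\]
The last integrand equals $(1+5x-d_U)/4\ge(1-\zeta)/4$. On $A_j$, Lemma~\ref{lem:moves}(2) says that $x-d_U/4\ge x_j-\nd_{A_j}/4$. Using Lemma~\ref{lem:shared} on $Z$, we see that the first integral is at least
\[
 \sum_j\big(x_j(1+x_j)-\rho(A_j)/4-L_j/2+\sigma_j(1-p_j)\big).
\]
Finally $\rho(A_j)/4+L_j/2\le M_j/2\le x_j(1+x_j)$.
\end{proof}

The second inequality moves weight at rate $1/3$. For an optimal frame, define the \emph{charge} of $w\in U$ by
\[
 \ch(w)=x(w)+\frac{d(w)-d_U(w)}3=\frac{1+4x(w)-d_U(w)}3 .
\]
For $z\in A_j$, let $\beta(z)=d_{V\setminus(N_j\cup U)}(z)$. This measures the blue edges from $z$ to other clusters. Set
\[
 S_j=\int_{A_j}(g_j+\beta)\ge0,\qquad D_j=\frac{p_j(4-3p_j)}6-\frac{2L_j}9 .
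\]

\begin{lemma}\label{lem:avg2}
In an optimal frame with $k$ centers,
\begin{equation}\label{eq:avg2}
 X\ge\frac{a+\theta-k}3+\sum_j\Big(\frac{2x_j^2}3+\frac{x_j}s+D_j+\frac{S_j}9\Big)+\int_U\Big(\ch-\frac13\Big).
\end{equation}
Moreover $D_j\ge p_j/108$ for every $j$, and if $p_j\ge1/2$ then
\begin{equation}\label{eq:D}
 D_j\ge\frac{1+\zeta_j+(1-p_j)(3p_j-2)}6 .
\end{equation}
\end{lemma}

\begin{proof}
On $A_j$ we have $c_j=p_j-\nd_{P_j}+\beta$ and $d=1+x_j-\nd_{A_j}-\nd_{P_j}+\beta+d_U$. The first identity gives
\begin{equation}\label{eq:xdiff}
 x-x_j=g_j+(\nd_{P_j}-\beta)/3\qquad\text{on }A_j,
\end{equation}
and then the second gives
\[
 x-\frac{d_U}3=x_j-\frac{\nd_{A_j}}3-\frac{\nd_{P_j}}9+\frac{2g_j}3+\frac\beta9\qquad\text{on }A_j .
\]
We substitute this and Lemma~\ref{lem:shared} into $X=\int_{V\setminus U}(x-d_U/3)+\int_U\ch$. Since
\[
 \frac{\rho(A_j)}3+\frac{\rho(A_j,P_j)}9+\frac{L_j}2\le\frac{\rho(A_j)}3+\frac{5L_j}9\le\frac{M_j}3+\frac{2L_j}9,
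\]
we obtain
\[
 X\ge\sum_j\Big(\frac{x_j}3+\frac{2x_j^2}3+\frac{x_j}s+\sigma_j(1-p_j)-\frac{2L_j}9+\frac{S_j}9\Big)+\int_U\ch .
\]
By \eqref{eq:basic}, $\sum_jx_j+u=a+\theta-k+\sum_j\sigma_j$ and $\sigma_j(4/3-p_j)\ge p_j(4-3p_j)/6$. This proves \eqref{eq:avg2}.

Recall that $x_j=(1-p_j-\zeta_j)/3$ with $\zeta_j\ge0$. Suppose first that $p_j\le1/2$. Then $L_j\le p_j(2+2x_j-p_j)\le p_j(8-5p_j)/3$, so $D_j\ge p_j(4-7p_j)/54\ge p_j/108$. Now suppose that $p_j\ge1/2$. Then $x_j\le1/6$, so $2L_j/9\le2M_j/9\le x_j/2$. This gives \eqref{eq:D}, whose right side is at least $1/8$.
\end{proof}

\subsection{One cluster too many}

Let $\zeta^*=\Psi_{a+1}-\Psi_a\ge0$ be the gain from allowing an extra center. We show that, unless $G$ is clique-covered, this gain has to be paid for by additional excess.

\begin{lemma}\label{lem:extra}
Let $1/2\le\tau\le2/3$. Suppose that $G$ is not clique-covered, $X\le\theta(1-\theta)$, and $X<\tau(1-\tau)$. Then
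\[
 X\ge\frac\theta3+\frac{(1-4X)\zeta^*}3-\frac{2-3\tau}6 .
\]
\end{lemma}

\begin{proof}
If $\zeta^*=0$, take an $a$-optimal frame. Every charge is at least $1/3$ by Lemma~\ref{lem:moves}(3), so \eqref{eq:avg2} gives $X\ge\theta/3$.

Otherwise take an $(a+1)$-optimal frame. It has exactly $a+1$ centers, so
\begin{equation}\label{eq:sigma}
 \sigma=1-\theta+\sum_jx_j+u .
\end{equation}
Put $\zeta=\min_j\zeta_j$. By Lemma~\ref{lem:moves}, $\zeta\ge\zeta^*$ and $d_U-4x\le\zeta\le1$ everywhere. Thus Lemma~\ref{lem:avg1} applies. We distinguish cases by the number of $j$ with $p_j>\tau$.

\medskip\noindent\textbf{Case 1:} There is no such $j$.

By Lemma~\ref{lem:avg1} and \eqref{eq:basic}, $X\ge\sigma(1-\min\{\sigma,\tau\})$. As $X<\tau(1-\tau)$, we have $\sigma<\tau$ and $X\ge\sigma(1-\sigma)$. If $\sigma>1-\theta$, then strict concavity gives $\sigma(1-\sigma)>\min\{\theta(1-\theta),\tau(1-\tau)\}\ge X$, which is impossible. So \eqref{eq:sigma} forces $u=0$ and $x_j=0$ for all $j$. By \eqref{eq:red}, $G$ is then clique-covered, a contradiction.

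\medskip\noindent\textbf{Case 2:} There is exactly one such $j$, say $j=1$.

Every vertex of $P_1$ lies in another $P_j$, so $\sum_{j\ne1}p_j\ge p_1$. We claim that
\[
 \sum_{j\ne1}\min\{p_j,1-\tau\}\ge p_1+1-2\tau .
\]
If two of these $p_j$ are at least $1-\tau$, this follows from $p_1\le1$. If not, taking minima lowers at most one term, by at most $2\tau-1$, and the claim holds again. Since $p(1-p)\ge\tau\min\{p,1-\tau\}$ for $0\le p\le\tau$, Lemma~\ref{lem:avg1} gives
\[
 X\ge\frac12\sum_jp_j(1-p_j)\ge\frac\tau2\big((1-p_1)+(p_1+1-2\tau)\big)=\tau(1-\tau),
\]
a contradiction.

\medskip\noindent\textbf{Case 3:} There are at least two such $j$.

Each of them satisfies $\zeta\le1-p_j<1/2$, and hence $\sigma_j(1-p_j)\ge\zeta(1-\zeta)/2$. Lemma~\ref{lem:avg1} gives $X\ge(1-\zeta)(\zeta+u/4)$. As $X<1/4$, this implies first that $u<1$, and then that $u\le4X$.

By \eqref{eq:D}, each such $j$ has $D_j\ge(1+\zeta)/6-(2-3\tau)/12$. Every charge is at least $(1-\zeta)/3$. Using two such $j$ in \eqref{eq:avg2}, we get
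\[
 X\ge\frac{\theta-1}3+\frac{1+\zeta}3-\frac{2-3\tau}6-\frac{\zeta u}3
 \ge\frac\theta3+\frac{(1-4X)\zeta^*}3-\frac{2-3\tau}6 .\qedhere
\]
\end{proof}

\subsection{Nearly extremal graphs}

Lemma~\ref{lem:extra} is enough for part 1 of the Main Theorem. For the other parts we examine the graphs with $X$ close to $\theta/3$.

\begin{definition}
The graph $G$ is \emph{$\eps$-lean} if it is not clique-covered and $X\le\min\{\theta(1-\theta),\ \theta/3+\eps\}$.
\end{definition}

In this subsection $G$ is $\eps$-lean with $0<\eps\le\eps_0$, where $\eps_0$ is a sufficiently small absolute constant. All implied constants are absolute. We fix an $a$-optimal frame and put $T_j=p_j+S_j$. Since $\ms{A_j}\le4/3$, equation \eqref{eq:xdiff} gives
\begin{equation}\label{eq:close}
 \int_{A_j}|x-x_j|\le T_j .
\end{equation}

\begin{lemma}\label{lem:stable}
The frame has exactly $a$ centers, and $\sum_j(x_j^2+T_j)=O(\eps)$. Moreover $\xi=\sum_jx_j$ satisfies $\xi\le2/9+O(\eps)$ and $\ms{U\cup Z}\le2/3-\xi+O(\eps)$.
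\end{lemma}

\begin{proof}
Considering $\theta\le2/3$ and $\theta>2/3$ separately, we see that $X\le2/9+\eps$. Hence Lemma~\ref{lem:extra} applies with $\tau=2/3-4\eps$. It gives $\zeta^*=O(\eps)$ and $\theta\le2/3+O(\eps)$.

By Lemma~\ref{lem:moves}(3), every charge is at least $(1-\zeta^*)/3$, and Lemma~\ref{lem:avg1} with $\zeta=\zeta^*$ gives $u\le1$. So \eqref{eq:avg2} yields
\[
 \frac{a-k}3+\sum_j\Big(\frac{2x_j^2}3+\frac{T_j}{108}\Big)\le\eps+\frac{\zeta^*}3=O(\eps),
\]
which proves the first sentence. Next, \eqref{eq:close} gives $X\ge\sum_j\big((1-p_j)x_j-T_j\big)\ge\xi-O(\eps)$. Finally $u=\theta-\xi+\sigma$ and $\ms Z\le\sigma\le\sum_jp_j=O(\eps)$.
\end{proof}

For $W\subseteq A_j$ let $\out(W)=\int_W(d-d_{A_j})$. On $A_j$ we have $d-d_{A_j}=x-x_j+p_j+\nd_{A_j}$. Hence \eqref{eq:close} bounds the edges leaving $A_j$ in terms of the red pairs inside it:
\[
 \out(W)\le\rho(W,A_j)+3T_j .
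\]
Since $2\rho(W,A_j)-\rho(W)\le\rho(A_j)\le M_j$, it follows that
\begin{equation}\label{eq:out}
 \out(A_j)\le M_j+3T_j\qquad\text{and}\qquad 2\out(W)-\rho(W)\le M_j+6T_j .
\end{equation}

For $0\le x\le1/100$, let $q(x)$ be the smaller root of
\[
 q(1+x-q)=M(x).
\]
Then $0\le q(x)\le3x$. By Lemma~\ref{lem:stable} we have $x_j=O(\sqrt\eps)$, so we may define $q_j=q(x_j)$ and $\ell_j=1+x_j-q_j$. In the second construction of the introduction, a vertex outside a cluster but in the same component is adjacent to a part of the cluster of mass about $\ell_j$. We show that every vertex of low charge behaves nearly as well.

\begin{lemma}\label{lem:host}
If $w\in U$ and $\ch(w)<1/3+\eps$, then there is a $j$ such that $d_{A_j}(w)\ge1/3$ and
\[
 \ch(w)+\kappa\, d_{A_j}(w)\ge x_j+(1/3+\kappa)\ell_j-4T_j\qquad\text{for all }0\le\kappa\le2/3 .
\]
\end{lemma}

\begin{proof}
Let $W_j=N[w]\cap A_j$ and $\lambda_j=\ms{W_j}$. By \eqref{eq:out}, the non-red ordered pairs in $N[w]$ that meet $W_j$ have mass at most
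\begin{equation}\label{eq:meet}
 \lambda_j^2-\rho(W_j)+2\out(W_j)\le\lambda_j^2+M_j+6T_j .
\end{equation}
Pairs in $N[w]$ meeting no $W_j$ lie in $U\cup Z$. By \eqref{eq:red} and Lemma~\ref{lem:stable},
\[
 1\le\sum_j\lambda_j^2+2\xi+(2/3-\xi)^2+O(\eps)\le\sum_j\lambda_j^2+\frac{52}{81}+O(\eps).
\]
Also $\sum_j\lambda_j\le3\ch(w)<1+3\eps$. As $29/81>1/3$, some $j$ has $\lambda_j\ge1/3$. Fix this $j$, and write $\lambda=\lambda_j$ and $r=d(w)-\lambda$.

The non-red pairs in $N[w]$ have mass at least $d(w)^2-M(x(w))\ge1$. Applying \eqref{eq:meet} to $j$ alone, we therefore get
\begin{equation}\label{eq:one}
 \lambda^2+r^2\ge1-O(\sqrt\eps)\qquad\text{and}\qquad 2\lambda r\le M(x(w))+M_j+6T_j .
\end{equation}
From $x(w)+\lambda/3\le\ch(w)$ we have $0\le r<\frac43(1-\lambda)+\eps$. The first inequality in \eqref{eq:one} then gives $(1-\lambda)(25\lambda-7)\le O(\sqrt\eps)$. Since $\lambda\ge1/3$, we conclude that $\lambda\ge1-O(\sqrt\eps)$ and $x(w)=O(\sqrt\eps)$.

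Put $\Delta=x(w)-x_j$, $\Delta^+=\max\{\Delta,0\}$, and $\eta=\ell_j-\lambda$. We claim that
\begin{equation}\label{eq:eta}
 \eta\le\Delta^++4T_j .
\end{equation}
We may assume that $\eta>0$. We have $r=q_j+\Delta+\eta$ and $M_j=(\lambda+\eta)q_j$. Also $M(x(w))=M_j+2h\Delta$, where $h=1+(x(w)+x_j)/2-3/(2s)$. So the second inequality in \eqref{eq:one} reads
\[
 \eta(\lambda-q_j)\le\Delta(h-\lambda)+3T_j .
\]
Here $\lambda-q_j\ge3/4$ and $h-\lambda\le O(\sqrt\eps)$, which proves \eqref{eq:eta} when $\Delta\ge0$. If $\Delta<0$, then $x_j\ge1/s$. Hence $2x_j(1-x_j)\le M_j$, that is, $q_j\ge2x_j$. It follows that $\lambda<\ell_j\le1-x_j\le h$, so $\Delta(h-\lambda)\le0$ and \eqref{eq:eta} holds again.

Finally, Lemma~\ref{lem:moves}(2) gives $x(w)+c_j(w)/3\ge x_j$, and so
\[
 \ch(w)=x(w)+c_j(w)/3+\lambda/3\ge x_j+\Delta^++\lambda/3 .
\]
Add $\kappa\lambda$ to both sides and use $\lambda\ge\ell_j-\Delta^+-4T_j$.
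\end{proof}

We can now bound $X$ by a sum with one term for each cluster. Given $\mu$, write $y(x)=x+q(x)$ and
\[
 \Phi_1(x)=\frac{2x^2}3+\frac xs-\Big(\mu-\frac13\Big)x,\qquad \Phi_2(x)=x\big(1+y(x)\big)-\mu y(x).
\]

\begin{theorem}\label{thm:lean}
Let $G$ be $\eps_0$-lean and let $1/3\le\mu\le1/3+\eps_0$. Suppose that $\Phi_1(x)\ge-\nu$ and $\Phi_2(x)\ge-\nu$ for every multiple $x$ of $1/s$ in $[0,1/100]$. Then $X\ge\mu\theta-a\nu$.
\end{theorem}

\begin{proof}
Let $\kappa_j=\max\{0,\ \mu-x_j-\ell_j/3\}/\ell_j$. Since $x_j+\ell_j/3\ge1/3$, we have $\kappa_j=O(\eps_0)$. Assign each $w\in U$ with $\ch(w)<\mu$ to an index given by Lemma~\ref{lem:host}, and let $Q_j$ be the set of vertices assigned to $j$. On $Q_j$ we have $\mu-\ch\le\kappa_jd_{A_j}+4T_j$. By \eqref{eq:out},
\[
 \frac{\ms{Q_j}}3\le\int_{Q_j}d_{A_j}\le M_j+3T_j=O(\sqrt{\eps_0}).
\]
Therefore
\[
 \int_{Q_j}(\mu-\ch)\le\kappa_jM_j+O(\sqrt{\eps_0})\,T_j\le\kappa_jM_j+\frac{T_j}{108}.
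\]
We insert this in \eqref{eq:avg2}, using $k=a$, $u\ge\theta-\sum_jx_j$, and $D_j+S_j/9\ge T_j/108$. The result is
\[
 X\ge\mu\theta+\sum_j\big(\Phi_1(x_j)-\kappa_jM_j\big).
\]
Now $\Phi_1(x_j)=x_j(1+x_j)-M_j/3-\mu x_j$ and $M_j=q_j\ell_j$. So the $j$th term is $\Phi_1(x_j)$ if $\kappa_j=0$, and is $\Phi_2(x_j)$ otherwise.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first record some calculus. We have $\varphi(0)=0$ and
\[
 \varphi'(y)=\frac12-\frac{1+y}{\sqrt{12(4-(1+y)^2)}},\qquad \varphi''(y)=-\frac2{\sqrt3}\big(4-(1+y)^2\big)^{-3/2}.
\]
Thus $\varphi$ is increasing and concave on $[0,1/2]$, with $\varphi'(0)=F'(0)=1/3$. On $[0,1/20]$ we have $0.32\le\varphi'\le1/3$ and $0.22\le-(1+y)\varphi''\le0.25$. Hence
\begin{equation}\label{eq:F}
 F(y)\le\frac{y+y^2}3\ \text{ on }[0,1/2],\qquad \frac13\le F''\le\frac12\ \text{ on }[0,1/20].
\end{equation}

\begin{lemma}\label{lem:constr}
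We always have $E(n,t)\le b(s-b)$. If $a\ge b/3$, then $E(n,t)\le\lceil b/3\rceil(s+3)$. If $2\le a'\le a$, then $E(n,t)\le a's^2F(\theta/a')+O(a's)$.
\end{lemma}

\begin{proof}
The first bound comes from $H(n,t)$.

For the second, note that each neighborhood in the complement of $C_{s+3}$ has $t+1$ vertices and misses $t$ edges. Take $\lfloor b/3\rfloor$ copies of this graph. If $b\equiv1\pmod3$, add a $K_{s+1}$. If $b\equiv2\pmod3$, add a $K_{s+2}$ with a maximum matching removed. Each of these components meets the triangle condition and has excess at most $s+3$. Fill up with copies of $K_s$.

For the third we may assume that $a'=a$, since copies of $K_s$ add no excess. Let $m$ be the larger of $s$ and $2\lfloor n/(2a)\rfloor$. Put $y=m/s-1$, so that $0\le y\le\theta/a\le1/2$, and let $q=y-\varphi(y)$ and $i=\max\{0,\lfloor qs\rfloor-1\}$. Let $J$ be the complement of an $i$-regular bipartite graph on $m$ vertices. Its vertices have $x=y-i/s\le\varphi(y)+2/s$.

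If $i=0$ then $J=K_m\in\cG(m,t)$. Otherwise each neighborhood in $J$ misses $mi/2-i^2$ edges, and \eqref{eq:red} rearranges to
\[
 \frac{(1+y)^2}4+\frac34\Big(1+y-\frac{2i}s\Big)^2\ge1+\frac{3x}s .
\]
With $q$ in place of $i/s$ the left side would equal $1$. Since $i/s\le q-1/s$ and $1+y-2q\ge3/4>x$, the inequality holds. So $J\in\cG(m,t)$ in either case.

Take $a$ disjoint copies of $J$. Fewer than $2a$ vertices remain, and we join each of them to the neighborhood in $J$ of some vertex in one of the copies. The excess is at most $ns\varphi(\theta/a)+O(as)=as^2F(\theta/a)+O(as)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $G\in\cG(n,t)$ be extremal. Then $X=E(n,t)/s^2\le\theta(1-\theta)$. By Lemma~\ref{lem:covered}, either $G\cong H(n,t)$ or $G$ is not clique-covered. In the first case all the lower bounds hold, and $G$ has a component $K_s$ provided $a\ge2$. So until the final paragraph we assume that $G$ is not clique-covered.

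\medskip\noindent\textbf{Part 1.}
If $X<\theta/3$, then $X<2/9$, and Lemma~\ref{lem:extra} with $\tau=2/3$ gives a contradiction. Thus $X\ge\theta/3$. When $\theta>2/3$ this is incompatible with $X\le\theta(1-\theta)$, which proves uniqueness.

\medskip\noindent\textbf{Part 2.}
For large $C$ we have $y_0=\theta/a\le\min\{\eps_0,1/20\}$. Suppose that $X<aF(y_0)$. Then $G$ is $\eps_0$-lean by \eqref{eq:F}. Let $\mu=F'(y_0)$ and $\nu=\mu y_0-F(y_0)$. By \eqref{eq:F}, $1/3\le\mu\le1/3+y_0/2$ and $\nu\ge y_0^2/6$.

Let $0\le x\le1/100$. First,
\[
 \Phi_1(x)\ge\frac{2x^2}3-\frac{xy_0}2\ge-\frac{3y_0^2}{32}\ge-\nu .
\]
Next write $q=q(x)$ and $y=y(x)$, so that $y\le1/20$. Then
\[
 \frac{(1+y)^2}4+\frac34(1+2x-y)^2=(1+x)^2-q(1+x-q)=1+\frac{3x}s\ge1,
\]
and so $x\ge\varphi(y)$. By convexity, $\Phi_2(x)\ge F(y)-\mu y\ge-\nu$. Theorem~\ref{thm:lean} now gives $X\ge\mu\theta-a\nu=aF(y_0)$, a contradiction. This proves the lower bound.

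For the upper bound apply Lemma~\ref{lem:constr} with $a'=\min\{a,\lceil\sqrt s\,\rceil\}$. If $a'=a$, the error is $O(as)$. If $a'<a$, then \eqref{eq:F} gives $a'F(\theta/a')-aF(\theta/a)\le1/(3a')$, and the error is $O(s^{3/2})$. In both cases it is $O(\min\{n,t^{3/2}\})$.

\medskip\noindent\textbf{Part 3.}
If $b\le2s/3$ then $a\ge2s/9\ge b/3$, and if $b>2s/3$ then $b(s-b)<b(s+3)/3$. So the upper bound follows from Lemma~\ref{lem:constr}. For the lower bound we prove more: for $t\ge C$, all $n>t$, and $i\in\{0,1\}$,
\begin{equation}\label{eq:lines}
 E(n,t)\ge\min\Big\{\frac{b(s+3+i)}3-ia,\ b(s-b)\Big\}.
\end{equation}
Let $\mu=1/3+(3+i)/(3s)$ and $\nu=i/s^2$. For large $t$ we have $\mu\le1/3+\eps_0\le1/2$. If \eqref{eq:lines} fails then $X<\mu\theta-a\nu$, so $G$ is $\eps_0$-lean. It therefore suffices to check the remaining hypothesis of Theorem~\ref{thm:lean}.

Both $\Phi_1$ and $\Phi_2$ vanish at $0$. Let $1/s\le x\le1/100$. Then $\Phi_1(x)=x(2x-i/s)/3\ge0$. Write $q(x)=2x+\delta$. The equation defining $q$ becomes $\delta(1-3x-\delta)=3x(x-1/s)$, whence $0\le\delta\le4x(x-1/s)$. Thus
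\[
 \Phi_2(x)=3x^2-\frac{(3+i)x}s-(\mu-x)\delta\ge\Big(x-\frac1s\Big)\Big(x-\frac is\Big)-\frac i{s^2}\ge-\nu .
\]

\medskip\noindent\textbf{Part 4.}
Let $n\ge2t^2/9+Ct$. By part 3, $G$ is $\eps$-lean for some $\eps=O(1/s)$. Take an $a$-optimal frame. Lemma~\ref{lem:stable} gives $\sum_jx_j\le2/9+O(1/s)$ and $\sum_jT_j=O(1/s)$. Since $x_j$ and $p_j$ are multiples of $1/s$, at least $a-2s/9-O(1)$ indices have $x_j=p_j=0$. The corresponding clusters are disjoint cliques of size $s$. By \eqref{eq:close}, such a cluster has $s^2\int_{A_j}x\le s^2T_j$ blue edges, and these numbers sum to $O(s)$. The implied constants do not depend on $C$. So for large $C$ two of these cliques have at most $s/2$ blue edges each, and Lemma~\ref{lem:detach} gives an extremal graph with a component $K_s$.

Finally, let $b$ be the largest multiple of $3$ less than $2s/3-1$, and let $a=b/3$. Then $n=a(s+3)=2t^2/9+O(t)$, and Lemma~\ref{lem:constr} gives $E(n,t)\le b(s+3)/3<b(s-b)$. If an extremal graph had a component $K_s$, deleting it would show that $E(n-s,t)\le b(s+3)/3$. But \eqref{eq:lines} with $i=1$ gives
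\[
 E(n-s,t)\ge\min\Big\{\frac{b(s+3)}3+1,\ b(s-b)\Big\},
\]
a contradiction.
\end{proof}

\section{Open Problems}\label{sec:open}

The asymptotics of $f(n,t)$ now remain open only when $2s<n<Ct$ and $b<2s/3$. In that range the Main Theorem, Lemma~\ref{lem:constr}, and \eqref{eq:F} give
\[
 a+\frac{4\theta}3-O(1/s)\le\frac{2f(n,t)}{s^2}\le a+\frac{4\theta}3+\frac{\theta^2}{3a}+O(1/s),
\]
and the ratio of the main terms is at most $40/39$. We expect that no new construction appears.

\begin{conj}
The formula of Corollary~\ref{cor:shadow} holds for every $0<d<1/4$.
\end{conj}

The case $a=2$ looks delicate, because $F$ is not convex on all of $[0,2/3]$. For example, $F(0.6)$ exceeds $2F(0.3)$ by less than $2\%$.

When $3\nmid b$, part 3 of the Main Theorem determines $f(n,t)$ to within $(t+4)/3$ edges, and it would be interesting to close this gap. The upper bound is not always sharp. If $3\mid t$, then deleting from $K_{s+4}$ the edges of a cubic triangle-free graph with $t+9$ edges leaves a member of $\cG(s+4,t)$ with excess only $2s$.

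One can also ask for the fewest edges when every vertex lies in at least $\binom t{k-1}$ copies of $K_k$, where $4\le k\le t+1$. By the Kruskal--Katona Theorem such graphs belong to $\cG(n,t)$, so $H(n,t)$ is again extremal whenever $b\ge2s/3$. For $k\le t$ we do not know the answer for smaller $b$.

\end{document}
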